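\documentclass{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\dimA}{\dim_{\mathrm{A}}}
\newcommand{\dimH}{\dim_{\mathrm{H}}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spn}{span}

\title{Assouad dimension and weak separation for self-conformal sets in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the Assouad dimension of nonlinear self-conformal sets in $\R^d$, $d \geq 2$, which fail the weak separation condition. It equals the least dimension of a $C^1$ submanifold containing the set. The only conformal systems for which this can fail are those conjugate to a system of similarities with a reducible linear part. It follows that, outside this class and below the maximal dimension, weak separation is equivalent to Ahlfors regularity and to positivity of the Hausdorff measure. For nonlinear systems these statements were previously known on the real line.
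\end{abstract}

\section{Introduction} \label{intro}

This paper is about the effect of overlaps on the local structure of self-conformal sets. On the real line the effect is all or nothing. Fraser, Henderson, Olson and Robinson \cite{FHOR} proved that a self-similar subset of $\R$ either satisfies the weak separation condition, and is then Ahlfors regular, or has Assouad dimension $1$. Angelevska, K\"aenm\"aki and Troscheit \cite{AKT} proved the same for self-conformal subsets of $\R$.

In higher dimensions the picture is less simple. Failure of weak separation forces a self-similar set spanning $\R^d$ to have Assouad dimension at least $1$, but not necessarily $d$ \cite{FHOR}. Garc\'ia \cite{garcia} showed that the dimension is
\begin{equation} \label{garciaformula}
\dimA F \ = \ \dim V + \dimA \pi_{V^\perp}(F),
\end{equation}
where $V$ is spanned by the `overlapping directions' and $\pi_{V^\perp}$ is the orthogonal projection onto its complement. This formula depends on the linear structure. To our knowledge, the problem has remained open for nonlinear conformal systems in every dimension $d \geq 2$, including holomorphic systems in the plane.

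We solve this problem. The answer is that nonlinearity restores the dichotomy seen on the line: if weak separation fails, then the Assouad dimension is as large as the smallest manifold containing the set allows. Intermediate values occur only for systems which are self-similar after a conformal change of coordinates, and these are covered by \eqref{garciaformula}. The results are stated in Section \ref{results} and illustrated in Section \ref{examples}. Section \ref{questions} contains a discussion of the method and some questions, and the proofs occupy Sections \ref{prelim} and \ref{proofs}.

\subsection{Assouad dimension and tangents}

Let $N_r(X)$ be the least number of balls of radius $r$ needed to cover a bounded set $X \subset \R^d$. The \emph{Assouad dimension} $\dimA F$ of a bounded set $F$ is the infimum of those $s \geq 0$ for which there is a constant $C$ with
\[
N_r\big(F \cap B(x,R)\big) \ \leq \ C \, (R/r)^s \qquad (x \in F, \ 0<r<R).
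\]
It is monotone, bi-Lipschitz invariant and no smaller than the Hausdorff dimension $\dimH F$. The two dimensions agree if $F$ is \emph{Ahlfors regular}, that is, if $\mathcal{H}^s(F \cap B(x,r))$ is comparable to $r^s$ for $x \in F$ and $0<r<\diam F$, where $s = \dimH F$.

A closed set $X$ is a \emph{tangent} of $F$ at $x \in F$ if there are $\rho_n \to 0$ such that the sets $X_n = (F-x)/\rho_n$ converge to $X$. By this we mean that, for all $R, \varepsilon>0$ and all large $n$, every point of $X_n \cap B(0,R)$ is within $\varepsilon$ of $X$ and every point of $X \cap B(0,R)$ is within $\varepsilon$ of $X_n$.

\subsection{Self-conformal sets and weak separation} \label{setting}

Throughout, $d \geq 2$ and $\Omega \subset \R^d$ is bounded, open and connected. A map $f: \Omega \to \R^d$ is \emph{conformal} if it is smooth and injective and each derivative $Df(x)$ is a positive multiple of an orthogonal matrix. We denote this multiple by $|f'(x)|$. Such a map is holomorphic or antiholomorphic if $d=2$, and by Liouville's theorem it is the restriction of a M\"obius transformation if $d \geq 3$.

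Let $\Phi = \{S_i\}_{i \in \I}$ be a finite family of conformal maps from $\Omega$ into itself. Let $\I^*$ be the set of finite words over $\I$, including the empty word. For $w = i_1 \dots i_n$ put $S_w = S_{i_1} \circ \cdots \circ S_{i_n}$ and $w^- = i_1 \dots i_{n-1}$. We call $\Phi$ a \emph{conformal iterated function system (IFS)} if
\begin{itemize}
\item[(C1)] there is a compact set $K \subset \Omega$ containing every $S_i(\Omega)$;
\item[(C2)] $\max_{w \in \I^n} \diam S_w(\Omega) \to 0$ as $n \to \infty$.
\end{itemize}
Condition (C2) is automatic if $\Omega$ is convex and $\sup_\Omega |S_i'|<1$ for all $i$. This is the setting of \cite{AKT}, and we call such systems \emph{standard}.

The \emph{attractor} of $\Phi$, or \emph{self-conformal set}, is the unique non-empty compact set $F \subset \Omega$ with $F = \bigcup_i S_i(F)$. We always assume that $F$ has more than one point. Every non-empty relatively open subset of $F$ contains a set $S_w(F)$. Hence $F$ has no isolated points, and $\{S_w(y) : w \in \I^*\}$ is dense in $F$ for each $y \in F$.

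Weak separation was introduced for similarities by Lau and Ngai \cite{LN}, see also Zerner \cite{zerner}, and for conformal maps by Lau, Ngai and Wang \cite{LNW}. We use the formulation in \cite{AKT}. For $x \in F$ and $r>0$ let
\[
\Phi(x,r) = \big\{ S_w|_F \, : \, \diam S_w(F) \leq r < \diam S_{w^-}(F), \ S_w(F) \cap B(x,r) \neq \emptyset \big\},
\]
where $w$ ranges over non-empty words. This is a set of maps, so different words giving the same map are counted once. The \emph{weak separation condition} holds if $\sup_{x,r} \# \Phi(x,r) < \infty$.

\section{Results} \label{results}

We first give the dimension and tangent results, and then their consequences for measure and regularity.

\subsection{Dimension and tangents}

Let $k(F)$ be the least dimension of an embedded $C^1$ submanifold of $\R^d$, not necessarily connected, which contains $F$. Thus $1 \leq k(F) \leq d$ and $\dimA F \leq k(F)$. The following definition describes the exceptional systems.

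\begin{defn} \label{reducible}
A conformal IFS is \emph{reducible} if there are a conformal map $\varphi : \Omega \to \R^d$, a linear subspace $E \supseteq \varphi(F)$ of dimension $k(F)$, and similarities $T_i$ of $E$ such that
\begin{itemize}
\item[(1)] $\varphi \circ S_i = T_i \circ \varphi$ on $F$ for all $i \in \I$;
\item[(2)] the linear parts of the $T_i$ preserve a common subspace $V$ with $\{0\} \neq V \subsetneq E$.
\end{itemize}
Otherwise it is \emph{irreducible}.
\end{defn}

In particular, a system is irreducible if its action on $F$ is not conformally conjugate to an action by similarities.

\begin{thm}[dimension] \label{main}
Let $F$ be the attractor of an irreducible conformal IFS which fails the weak separation condition. Then
\[
\dimA F \ = \ k(F).
\]
\end{thm}

The proof is completed in Section \ref{proofmain}. For a holomorphic system which fails weak separation, the theorem reads as follows. If $F$ lies on a curve, then $\dimA F = 1$. If it does not, then $\dimA F = 2$, unless the system is conformally conjugate to one of the form $z \mapsto a_i z + b_i$ with every $a_i$ real. Curves and homothetic systems are also the cases excluded in the theorem of Feng and Rapaport \cite{FR} on the dimension of exponentially separated holomorphic systems.

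In applications there is no need to search for a conjugacy. We say that $\Phi$ is in \emph{normal form} if $S_a$ is the restriction of a linear map for some non-empty word $a$. Every conformal IFS can be put in normal form (Lemma \ref{normalform}), and then the exceptional case can be read off from the generators.

\begin{thm}[normal form] \label{mainnormal}
Suppose that $\Phi$ is in normal form and fails the weak separation condition, and let $E = \spn F$. Then $k(F) = \dim E$, and at least one of the following holds:
\begin{itemize}
\item[(1)] $\dimA F = \dim E$;
\item[(2)] each $S_i$ agrees on $E \cap \Omega$ with a similarity of $E$, and the linear parts of these similarities preserve a common subspace $V$ with $\{0\} \neq V \subsetneq E$.
\end{itemize}
\end{thm}

This is also proved in Section \ref{proofmain}. The Assouad dimension could in principle be decided by a few exceptional locations. Here it is visible at typical points. Call $x \in F$ \emph{transitive} if $\{x\} = \bigcap_n S_{i_1 \dots i_n}(F)$ for a sequence $i_1 i_2 \dots$ in which every finite word occurs. Transitive points have full measure for every self-conformal measure with positive weights.

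\begin{thm}[tangents] \label{tangents}
Under the hypotheses of Theorem \ref{main}, at every transitive point $F$ has a tangent which is a linear subspace of dimension $k(F)$.
\end{thm}

The proof is in Section \ref{prooftangents}.

\subsection{Hausdorff measure and regularity}

Theorem \ref{main} allows one to detect weak separation from the attractor alone.

\begin{cor} \label{equiv}
Let $F$ be the attractor of a standard irreducible conformal IFS, and suppose that $s = \dimH F < k(F)$. Then the following are equivalent:
\begin{itemize}
\item[(1)] the weak separation condition holds;
\item[(2)] $\mathcal{H}^s(F)>0$;
\item[(3)] $F$ is Ahlfors regular;
\item[(4)] $\dimA F = s$;
\item[(5)] $\dimA F < k(F)$.
\end{itemize}
\end{cor}

On the line this is due to Farkas and Fraser \cite{FF} for similarities and to \cite[Corollary 4.2]{AKT} for conformal maps. In higher dimensions the new implication is from (5), and hence from (2), back to (1). It may be compared with the theorem of Peres, Rams, Simon and Solomyak \cite{PRSS}, which characterises the open set condition by positivity of the Hausdorff measure at the zero of the pressure.

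\begin{cor} \label{rigid}
If $F$ is the attractor of a standard conformal IFS and
\[
\dimH F \ < \ \dimA F \ < \ k(F),
\]
then $F$ is a conformal image of a self-similar set.
\end{cor}

Our last statement is that the dimension in Theorem \ref{main} cannot be lowered by a quasisymmetric change of metric.

\begin{cor} \label{confdim}
Under the hypotheses of Theorem \ref{main}, every metric space quasisymmetrically equivalent to $F$ has Assouad dimension at least $k(F)$.
\end{cor}

The three corollaries are proved in Section \ref{proofcors}.

\section{Examples} \label{examples}

The first example shows that the reducible case must be excluded, and that it is unstable. The second gives a simple way to verify our hypotheses.

\subsection{Overlaps along a single line} \label{exline}

Let $e_1, \dots, e_d$ be the standard basis, let $\Omega$ be the open ball $B(0,2)$, and fix $\gamma \in (0,1/4)$. We use a lacunary translation, as in Bandt and Graf \cite{BG} and in \cite{FHOR}. Put $\tau = \sum_{j \geq 1} \gamma^{j^2}$ and consider the $d+2$ maps
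\[
\gamma x, \qquad \gamma x + \tau e_1, \qquad \gamma x + e_j \quad (1 \leq j \leq d-1), \qquad \gamma M_t(x) + e_d,
\]
where
\[
M_t(x) \ = \ \frac{x + t|x|^2 e_1}{1 + 2t \langle x, e_1 \rangle + t^2 |x|^2}.
\]
The map $M_0$ is the identity, and for $t \neq 0$ the map $M_t$ is a M\"obius transformation with pole $-e_1/t$. For small $|t|$ we have $|M_t'| \leq 2$ on $\Omega$ and we obtain a standard IFS in normal form. Its attractor $F_t$ contains $e_1, \dots, e_d$, so it spans $\R^d$, and
\[
\dimH F_t \ \leq \ \frac{\log (d+2)}{\log (1/(2\gamma))}.
\]
For $N = n^2+1$, the first three maps generate both
\[
\gamma^N x + \tau e_1 \qquad \text{and} \qquad \gamma^N x + \sum_{j=1}^n \gamma^{j^2} e_1 .
\]
These differ by a non-zero vector of length at most $2\gamma^{2n} \gamma^N$. Weak separation therefore fails for every $t$, by the identity limit criterion \cite[Theorem 3.2]{AKT}.

The projection of $F_0$ onto $e_1^\perp$ is a strongly separated self-similar set generated by $d$ maps of ratio $\gamma$. Since $F_0$ lies in the product of this set with an interval,
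\[
\dimA F_0 \ \leq \ 1 + \frac{\log d}{\log (1/\gamma)},
\]
which is close to $1$ when $\gamma$ is small. For small $t \neq 0$ the last map is not a similarity, and Theorem \ref{mainnormal} gives $\dimA F_t = d$. The perturbed map plays no part in the near coincidences above.

\subsection{Two maps with a common fixed point}

Fraser \cite[Section 3.1]{fraser} observed that two similarities of the line with a common fixed point and multiplicatively independent ratios produce Assouad dimension $1$. The same mechanism works here. Suppose that $S_1$ and $S_2$ fix a point $p$, and that $\log |S_1'(p)| / \log |S_2'(p)|$ is irrational. Given $M$, take $r < \diam S_1^M(F)$. For each $1 \leq m \leq M$ there is an $n \geq 1$ with $(S_1^m \circ S_2^n)|_F \in \Phi(p,r)$. These $M$ maps contract by different factors at $p$, which is not isolated in $F$, so their restrictions to $F$ are distinct. Hence weak separation fails.

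For instance, on the disc $|z|<2$ take
\[
S_1(z) = \frac{z}{10}, \qquad S_2(z) = \frac{z}{11} + \frac{i z^2}{100}, \qquad S_3(z) = \frac{z}{10} + 1.
\]
The attractor contains $1$ and $1/11 + i/100$, so it spans the plane. Theorem \ref{mainnormal} gives $\dimA F = 2$, whereas $\dimH F \leq \log 3/\log 7$.

\section{Open questions and discussion} \label{questions}

Our proof uses the strategy of \cite{FHOR}, in which many pairs of nearly coincident maps are nested so that their small displacements add up. This was adapted to conformal maps of the line in \cite{AKT}, and to several directions, for similarities, in \cite{garcia}. For nonlinear maps in higher dimensions there are two further difficulties. The displacement varies from point to point and may vanish on part of $F$. Also, adjusting its size rotates it by an amount which we do not control.

We deal with the first difficulty by linearising one map of the system. In the new coordinates, failure of weak separation produces exact translations of every small size as limits (Lemma \ref{translations}). For the second we make no attempt to prescribe directions. It is enough that each new displacement is uniformly transverse to a hyperplane of our choice. We show that this can be arranged unless the derivatives along $F$ preserve a fixed subspace (Lemma \ref{transverse}), and that such a subspace forces the maps to be similarities (Lemma \ref{rigidity}).

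Both the linearisation and the last step use the rigidity of conformal maps on an open set. This is lost if conformality is assumed only on the attractor.

\begin{ques}
What replaces Theorem \ref{main} for $C^{1+\alpha}$ systems in $\R^d$ whose derivatives are required to be similarities only at points of $F$?
\end{ques}

Our argument passes to a limit at every stage, and so it does not say at which scales $F$ begins to look like a plane.

\begin{ques}
Given the rate at which the maps $S_u^{-1} \circ S_v$ approach the identity, how large can a ball be in which $F$ is $\varepsilon$-dense relative to the radius?
\end{ques}

\section{Preliminary results} \label{prelim}

Nothing in this section involves a separation condition.

\subsection{Distortion estimates}

Fix $p \in F$, and let $\mathcal{N}$ be the family of conformal maps $f : \Omega \to \R^d$ with $f(p)=0$ and $|f'(p)|=1$. This family is compact in the topology of locally uniform convergence of the maps and all their derivatives. For $d=2$ this is the classical consequence of the theorems of Koebe and Hurwitz. For $d \geq 3$, such a map is determined continuously by the orthogonal matrix $Df(p)$ and the pole $f^{-1}(\infty)$, which lies in the compact set $(\R^d \cup \{\infty\}) \setminus \Omega$. We also use the related standard fact that, if conformal maps converge locally uniformly to a conformal map, then so do their derivatives.

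\begin{lma} \label{distortion}
For each compact $L \subset \Omega$ there are $C \geq 1$ and $\theta>0$ such that the following hold for every conformal $f: \Omega \to \R^d$ and all $x,y \in L$.
\begin{itemize}
\item[(1)] The number $|f'(x)|$ lies between $C^{-1}|f'(p)|$ and $C|f'(p)|$, and so does $|f(x)-f(y)|/|x-y|$ if $x \neq y$.
\item[(2)] $|f(x) - f(y) - Df(y)(x-y)| \leq C \, |f'(y)| \, |x-y|^2$.
\item[(3)] If $|z - f(x)| \leq \theta |f'(p)|$, then $z \in f(\Omega)$ and
\[
|f^{-1}(z) - x| \ \leq \ C \, |z-f(x)| / |f'(p)|.
\]
\end{itemize}
\end{lma}

\begin{proof}
After translating and rescaling the image we may assume $f \in \mathcal{N}$. Parts (1) and (2) then follow from compactness, since every member of $\mathcal{N}$ is injective and has invertible derivative.

For (3), choose $\eta>0$ so that the closed $\eta$-neighbourhood $L'$ of $L$ lies in $\Omega$, and let $C'$ be the constant in (1) for $L'$. The image of the sphere $\partial B(x,\eta)$ misses the open ball of radius $\eta/C'$ about $f(x)$. As $f$ is an open map, that ball lies in $f(B(x,\eta))$. Take $\theta = \eta/(2C')$ and apply (1) on $L'$.
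\end{proof}

In particular, $|S_w'(y)|$ is comparable to $\diam S_w(F)$, uniformly in $w \in \I^*$ and $y \in K$. So these derivatives are uniformly bounded. By the chain rule, $\diam S_w(F)$ is also comparable to $\diam S_{w^-}(F)$.

\subsection{The normal form}

Let $\varphi : \Omega \to \R^d$ be conformal with bounded image. Then $\{\varphi \circ S_i \circ \varphi^{-1}\}$ is a conformal IFS on $\varphi(\Omega)$ with attractor $\varphi(F)$. Since $\varphi$ is a diffeomorphism and is bi-Lipschitz on $F$, this conjugation preserves $k(F)$ and $\dimA F$.

\begin{lma} \label{normalform}
There is a conformal map $\varphi : \Omega \to \R^d$ with bounded image such that $\{\varphi \circ S_i \circ \varphi^{-1}\}$ is in normal form.
\end{lma}

\begin{proof}
Fix $i \in \I$ and let $S = S_i \circ S_i$, which preserves orientation. The iterates $S^n$ converge uniformly on $\Omega$ to a fixed point $q \in F$. We have $|S'(q)|<1$, because $|S'(q)|^n$ is comparable to $\diam S^n(F)$.

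If $d=2$, let $\mu \neq 0$ be the complex derivative of $S$ at $q$. By Koenigs' theorem \cite[Section 8]{milnor}, the maps $\mu^{-n}(S^n - q)$ converge locally uniformly on $\Omega$ to a holomorphic function $\varphi$ with $\varphi'(q)=1$ and $\varphi \circ S = \mu \varphi$. It is injective by Hurwitz's theorem, and bounded since $\varphi(\Omega) \subseteq \mu^{-1}\varphi(K)$.

If $d \geq 3$, regard $S$ as a M\"obius transformation. Conjugating by a map which sends $q$ to $\infty$ turns $S$ into an expanding similarity, so $S$ has a second fixed point $q'$. We have $q' \notin \overline{\Omega}$, since $S^n \to q$ on $\overline{\Omega}$. Let $\varphi$ be a M\"obius transformation with $\varphi(q)=0$ and $\varphi(q') = \infty$. Then $\varphi(\Omega)$ is bounded, and $\varphi \circ S \circ \varphi^{-1}$ fixes $0$ and $\infty$, so it is linear.
\end{proof}

For the rest of this section $\Phi$ is in normal form. We write
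\[
S_a = A = \lambda O \quad \text{on } \Omega, \qquad E = \spn F, \qquad k = \dim E,
\]
where $\lambda \in (0,1)$ and $O$ is orthogonal. We have $0 \in F$, and we take $p=0$. Note that $AE=E$, and that $O^n$ tends to the identity along some sequence $n \to \infty$.

The first part of the next lemma is a form of a known rigidity property of conformal limit sets; compare K\"aenm\"aki \cite{kaenmaki}.

\begin{lma} \label{span}
\begin{itemize}
\item[(1)] No non-empty relatively open subset of $F$ lies in a $C^1$ submanifold of dimension less than $k$. In particular $k(F)=k$.
\item[(2)] If $d \geq 3$, then each M\"obius transformation $S_w$ preserves $E \cup \{\infty\}$.
\item[(3)] Let $B \subseteq \Omega$ be an open ball centred at $y \in F$, and let $w \in \I^*$. A point $x \in B$ lies in $E$ if and only if $S_w(x)$ does. In particular $DS_w(y)E=E$.
\end{itemize}
\end{lma}

\begin{proof}
(1) Suppose that a submanifold $M$ contains such a subset. Then it contains some $S_w(F)$, so $F$ lies in the submanifold $M' = S_w^{-1}(M)$, which has the same dimension. For $x \in F$, the points $A^n x$ belong to $M'$ and tend to $0 \in M'$. Along a subsequence, $\lambda^{-n}A^n x = O^n x \to x$. Hence $x$ belongs to the tangent space of $M'$ at $0$. This tangent space therefore contains $E$.

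(2) The sets $E \cup \{\infty\}$ and $S_w^{-1}(E \cup \{\infty\})$ are generalised $k$-spheres containing $F$. Their intersection is a generalised sphere, and it has dimension at least $k$ by (1). So they coincide.

(3) By (2), only the case $d=2$, $k=1$ needs proof. Rotate so that $E = \R \subset \mathbb{C}$. The maps $S_w(z)$ and $\overline{S_w(\overline{z})}$ are both holomorphic, or both antiholomorphic, on $B$. They agree on $F \cap B$, which accumulates at $y$, so they agree on $B$. Thus $S_w(x)$ is real if and only if $S_w(x) = S_w(\overline{x})$. By injectivity, this happens if and only if $x$ is real.
\end{proof}

\subsection{Invariant subspaces}

We call a linear subspace $V$ \emph{invariant} if
\[
\{0\} \neq V \subsetneq E \qquad \text{and} \qquad DS_i(y)V = V \quad \text{for all } i \in \I \text{ and } y \in F.
\]
The next two lemmas describe what happens when such a subspace exists and when it does not.

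\begin{lma} \label{rigidity}
If $V$ is an invariant subspace, then each $S_i$ agrees on $E \cap \Omega$ with a similarity of $E$ whose linear part preserves $V$.
\end{lma}

\begin{proof}
It suffices to show that $S_i$ agrees with a similarity, since the linear part is then $DS_i(0)|_E$.

Suppose that $d=2$. Then $k=2$, and after a rotation $V=\R$. Let $f$ be whichever of $S_i$ and $\overline{S_i}$ is holomorphic. Invariance of $V$ says that the complex derivative $f'$ is real on $F$. If $f'$ is not constant, then $f''$ has only finitely many zeros in $F$, so there is $y \in F$ with $f''(y) \neq 0$. Near $y$ the set $\{\operatorname{Im} f' = 0\}$ is a smooth curve. This contradicts Lemma \ref{span} (1). Hence $f$ is affine.

Suppose that $d \geq 3$. By Lemma \ref{span} (2), $S_i$ restricts to a M\"obius transformation of $E \cup \{\infty\}$. Assume that this restriction is not a similarity. Then it is an inversion about a point $b \in E \setminus \Omega$ followed by a similarity. Its derivative at $y$ is therefore a positive multiple of $Q R_{y-b}$, where $Q$ is a fixed orthogonal map of $E$ and
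\[
R_z x \ = \ x - 2 \langle x,z \rangle z/|z|^2.
\]
Choose unit vectors $\alpha \in V$ and $\beta \in E$ with $\beta \perp Q^{-1}V$. For $y \in F$ we have $R_{y-b}\alpha \in Q^{-1}V$. Thus $y-b$ is a zero of the quadratic form
\[
P(z) \ = \ \langle \alpha, \beta \rangle |z|^2 - 2 \langle z, \alpha \rangle \langle z, \beta \rangle \qquad (z \in E).
\]
This form does not vanish identically. Indeed $P(\alpha) = -\langle \alpha, \beta \rangle$, and if this is zero then $P(\alpha+\beta) = -2$. So the critical points of $P$ form a proper subspace of $E$. By Lemma \ref{span} (1), there is $y \in F$ such that $y-b$ is not critical. Near $y$, the set $\{x \in E : P(x-b)=0\}$ is then a submanifold of dimension $k-1$, and it contains the nearby part of $F$. This contradicts Lemma \ref{span} (1).
\end{proof}

\begin{lma} \label{transverse}
Suppose that there is no invariant subspace. Then there are a finite set $W \subset \I^*$ and a constant $\kappa_0>0$ with the following property. For all $y \in F$ and $c,e \in E$ there is $w \in W$ such that
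\[
\big| \big\langle DS_w(y)^{-1} c, \, e \big\rangle \big| \ \geq \ \kappa_0 \, |c| \, |e|.
\]
\end{lma}

\begin{proof}
Fix a non-zero $c \in E$. For $y \in F$ let
\[
V(y) \ = \ \spn \big\{ DS_w(y)^{-1} c \, : \, w \in \I^* \big\}.
\]
This is a non-zero subspace of $E$ by Lemma \ref{span} (3). We claim that it equals $E$.

The chain rule gives $DS_{wu}(y)^{-1} = DS_u(y)^{-1} DS_w(S_u(y))^{-1}$, and so
\begin{equation} \label{inclusion}
V(S_u(y)) \ \subseteq \ DS_u(y) V(y) \qquad (u \in \I^*, \ y \in F).
\end{equation}
Linear independence of finitely many of the vectors $DS_w(y)^{-1}c$ is an open condition on $y$. So the set on which $\dim V(y)$ is maximal is relatively open in $F$, and it contains some $S_u(F)$. By \eqref{inclusion}, the dimension is then maximal at every $y \in F$. It follows that equality holds in \eqref{inclusion}. It also follows that $V(y)$ depends continuously on $y$, since words which give a basis at one point give a basis at nearby points.

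Taking $u = a^n$, we obtain $V(A^n y) = O^n V(y)$. Letting $n \to \infty$ along a sequence for which $O^n$ tends to the identity gives $V(0) = V(y)$. Thus $V(y)$ is independent of $y$, and by \eqref{inclusion} it is preserved by every $DS_i(y)$. As there is no invariant subspace, it equals $E$, as claimed.

Hence, for all $y \in F$ and all unit vectors $c,e \in E$, some word $w$ makes the inner product in the statement non-zero. For fixed $w$ this inner product is continuous in $(y,c,e)$, and these triples form a compact set. The lemma follows.
\end{proof}

\section{Proofs of the main results} \label{proofs}

\subsection{From overlaps to translations}

For $u,v \in \I^*$ let
\[
h_{u,v} \ = \ S_u^{-1} \circ S_v,
\]
defined at those $x \in \Omega$ for which $S_v(x) \in S_u(\Omega)$. With this convention $h_{uw,vw} = S_w^{-1} \circ h_{u,v} \circ S_w$. For a sequence of such maps we write $h_n \to \mathrm{id}$ if, for each compact $L \subset \Omega$, the map $h_n$ is defined on $L$ for all large $n$ and converges uniformly on $L$ to the identity.

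In that case $Dh_n$ tends to the identity matrix uniformly on a neighbourhood of $K$. Using this for nearby points, and the uniform convergence of $h_n$ for distant points, we find $\varepsilon_n \to 0$ such that
\begin{equation} \label{lip}
\big| \big(h_n(x) - x\big) - \big(h_n(y) - y\big) \big| \ \leq \ \varepsilon_n |x-y| \qquad (x,y \in K).
\end{equation}

We say that $\Phi$ has \emph{near coincidences} if there are maps $h_n = h_{u_n,v_n}$ such that $h_n \to \mathrm{id}$ and no $h_n$ is the identity on $F$. This property is preserved by conformal conjugation. The next lemma is the usual pigeonhole argument; compare \cite{zerner} and \cite[Theorem 3.2]{AKT}.

\begin{lma} \label{pigeon}
A conformal IFS which fails the weak separation condition has near coincidences.
\end{lma}

\begin{proof}
Choose $x_n$ and $r_n$ with $\#\Phi(x_n,r_n) \to \infty$. Let $u$ be a word appearing in the definition of $\Phi(x_n,r_n)$. Then $|S_u'(p)|$ is comparable to $r_n$ and $|S_u(p) - x_n| \leq 2r_n$. So all the maps $(S_u - x_n)/r_n$ lie in one family which is compact in the metrisable topology of locally uniform convergence on $\Omega$. By total boundedness, we may choose two such words $u_n, v_n$ with $S_{u_n}|_F \neq S_{v_n}|_F$ and
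\[
(S_{v_n} - S_{u_n})/r_n \ \to \ 0
\]
locally uniformly. Lemma \ref{distortion} (3), with $f = S_{u_n}$, shows that $h_{u_n,v_n} \to \mathrm{id}$.
\end{proof}

Let $\mathcal{T}$ be the set of vectors $c \in \R^d$ with the following property: for each $\eta>0$ there are words $u,v$ such that $h_{u,v}$ is defined on $F$ and
\[
|h_{u,v}(x) - x - c| \ \leq \ \eta \qquad (x \in F).
\]

\begin{lma} \label{translations}
Suppose that $\Phi$ is in normal form and has near coincidences. For every $\delta$ with $0<\delta<\dist(F, \partial \Omega)$ there is $c \in \mathcal{T} \cap E$ with $\lambda \delta \leq |c| \leq \delta$.
\end{lma}

\begin{proof}
Let $h_n = h_{u_n,v_n}$ be as in the definition of near coincidences. We first arrange that $h_n(0) \neq 0$.

The points $S_w(0)$ are dense in $F$, so for large $n$ there is a shortest word $w = w_n$ such that $h_n$ does not fix $S_w(0)$. Suppose that $w$ is non-empty, with last letter $j$. Then $h_n$ fixes $S_{w^-}(0)$. For every $x \in \Omega$, \eqref{lip} and Lemma \ref{distortion} (1) on $K$ give
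\[
\big| h_n(S_w(x)) - S_w(x) \big| \ \leq \ \varepsilon_n \big| S_{w^-}(S_j(x)) - S_{w^-}(0) \big| \ \leq \ C \varepsilon_n |S_w'(0)|,
\]
where $C$ depends only on $\Phi$. By Lemma \ref{distortion} (3), the maps
\[
h_{u_n w_n, \, v_n w_n} \ = \ S_{w_n}^{-1} \circ h_n \circ S_{w_n}
\]
also tend to the identity. (For those $n$ with $w_n$ empty, the map is unchanged.) By the choice of $w_n$ they do not fix $0$. We replace $h_n$ by these maps, and choose new constants $\varepsilon_n \to 0$ in \eqref{lip}.

Put $b_n = h_n(0)$, so that $b_n \neq 0$ and $b_n \to 0$. Since $S_{u_n}(b_n) = S_{v_n}(0) \in E$, Lemma \ref{span} (3) shows that $b_n \in E$ for large $n$. For such $n$, choose an integer $m = m_n \geq 0$ so that $c_n = A^{-m} b_n \in E$ satisfies $\lambda \delta \leq |c_n| \leq \delta$. After passing to a subsequence, $c_n$ converges to some $c \in E$ satisfying the same bounds.

For $x \in F$, apply \eqref{lip} to the points $A^m x$ and $0$, and then apply the linear map $A^{-m}$. This gives
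\[
\big| A^{-m} h_n(A^m x) - x - c_n \big| \ \leq \ \varepsilon_n |x|.
\]
Because $\delta < \dist(F, \partial \Omega)$, the point $A^{-m} h_n(A^m x)$ lies in $\Omega$ for all $x \in F$ once $n$ is large. It is then equal to $h_{u_n a^m, \, v_n a^m}(x)$. Hence $c \in \mathcal{T}$.
\end{proof}

\subsection{From translations to dense patterns} \label{patterns}

In this subsection we assume that $\Phi$ is in normal form, has near coincidences, and has no invariant subspace.

Call a finite set $X \subset E$ a \emph{pattern} if there are points $y_n \in F$, positive numbers $r_n \to 0$ and orthogonal maps $Q_n$ of $E$ such that
\[
\dist(y_n + r_n Q_n z, \, F) \ = \ o(r_n) \qquad \text{for each } z \in X.
\]
The set $\{0\}$ is a pattern. The following lemma doubles a pattern in a direction transverse to any given hyperplane. It is essential that the constant does not depend on the pattern.

\begin{lma} \label{doubling}
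There is $\kappa>0$ with the following property. If $X$ is a pattern and $e \in E$ is a unit vector, then there is $\xi \in E$ with
\[
|\xi| \leq 1 \qquad \text{and} \qquad |\langle \xi, e \rangle| \geq \kappa
\]
such that $X \cup (X+\xi)$ is a pattern.
\end{lma}

\begin{proof}
Let $W$ and $\kappa_0$ be as in Lemma \ref{transverse}, and put
\[
M = \max_{w \in W} \, \max_{y \in F} \, |S_w'(y)|^{-1}, \qquad \kappa = \kappa_0 \lambda/M.
\]
Let $y_n, r_n, Q_n$ be as in the definition of a pattern for $X$. For $z \in X$ choose points
\[
x_{n,z} \in F \qquad \text{with} \qquad x_{n,z} = y_n + r_n Q_n z + o(r_n).
\]

For large $n$, Lemma \ref{translations} provides $c_n \in \mathcal{T} \cap E$ with $\lambda r_n/M \leq |c_n| \leq r_n/M$. Apply Lemma \ref{transverse} to $y_n$, $c_n$ and $Q_n e$. It gives a word $w \in W$ for which the vector
\[
\xi_n \ = \ r_n^{-1} Q_n^{-1} DS_w(y_n)^{-1} c_n \ \in \ E
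\]
satisfies $|\xi_n| \leq 1$ and $|\langle \xi_n, e \rangle| \geq \kappa$. Passing to a subsequence, we may assume that $w$ is independent of $n$ and that $\xi_n$ converges to a vector $\xi$. This vector satisfies the required bounds.

Since $c_n \in \mathcal{T}$, there are words $u_n, v_n$ with $|h_{u_n,v_n}(x) - x - c_n| \leq r_n/n$ for all $x \in F$. In particular,
\[
h_{u_n,v_n}\big(S_w(x_{n,z})\big) \ = \ S_w(x_{n,z}) + c_n + o(r_n).
\]
The fixed map $S_w^{-1}$ is smooth on a neighbourhood of the compact set $S_w(F)$, and both $c_n$ and $x_{n,z} - y_n$ are $O(r_n)$. So for large $n$ the point $x'_{n,z} = h_{u_n w, \, v_n w}(x_{n,z})$ is defined, and
\[
x'_{n,z} \ = \ x_{n,z} + DS_w(y_n)^{-1} c_n + o(r_n) \ = \ y_n + r_n Q_n (z+\xi) + o(r_n).
\]

The points $x'_{n,z}$ need not belong to $F$. However, the map $G_n = S_{u_n w}$ sends both families of points into $F$:
\[
G_n(x_{n,z}) \in F \qquad \text{and} \qquad G_n(x'_{n,z}) = S_{v_n w}(x_{n,z}) \in F.
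\]
By Lemma \ref{span} (3), we may write $DG_n(y_n)|_E = t_n U_n$, where $t_n = |G_n'(y_n)|$ and $U_n$ is an orthogonal map of $E$. Lemma \ref{distortion} (2), applied on a fixed compact neighbourhood of $F$, now gives
\[
\dist\big( G_n(y_n) + t_n r_n U_n Q_n z, \, F \big) \ \leq \ t_n \big( o(r_n) + O(r_n^2) \big) \ = \ o(t_n r_n)
\]
for every $z \in X \cup (X+\xi)$. We have $G_n(y_n) \in F$, and $t_n r_n \to 0$ because the $t_n$ are bounded. Thus $X \cup (X+\xi)$ is a pattern.
\end{proof}

Repeated doubling produces the set of subset sums of a long list of vectors. The rounding argument behind the Shapley--Folkman lemma shows that such a set fills a large ball up to a bounded error.

\begin{prop} \label{dense}
For all $R \geq 1$ and $r_0>0$ there are $y \in F$ and $r \in (0,r_0)$ such that every point of $E \cap B(y,Rr)$ is within distance $r$ of $F$.
\end{prop}

\begin{proof}
Fix a finite $\kappa/2$-dense subset of the unit sphere of $E$, and a positive integer $N$. Starting from $\{0\}$, apply Lemma \ref{doubling} repeatedly, using each member of this subset $N$ times as the vector $e$. We obtain vectors $\xi_1, \dots, \xi_J \in E$ of length at most $1$ such that
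\[
X \ = \ \Big\{ \sum_{j=1}^J t_j \xi_j \, : \, t_j \in \{0,1\} \Big\}
\]
is a pattern, and such that
\begin{equation} \label{width}
\sum_{j=1}^J |\langle \xi_j, e \rangle| \ \geq \ N\kappa/2 \qquad \text{for every unit vector } e \in E.
\end{equation}

Let $Z = \{ \sum_j t_j \xi_j : t_j \in [0,1] \}$ and $z_0 = \frac12 \sum_j \xi_j$. The compact convex set $Z - z_0$ has support function $e \mapsto \frac12 \sum_j |\langle \xi_j, e \rangle|$. So by \eqref{width}, $Z$ contains $E \cap B(z_0, N\kappa/4)$.

Every $z \in Z$ is within distance $k$ of $X$. To see this, take an extreme point $t$ of the polytope $\{t \in [0,1]^J : \sum_j t_j \xi_j = z\}$. The vectors $\xi_j$ with $0<t_j<1$ are linearly independent, as otherwise we could perturb $t$ within the polytope in two opposite directions. There are therefore at most $k$ of them. Replacing their coefficients by $0$ gives a point of $X$ within distance $k$ of $z$.

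Choose $N$ so that $N\kappa/4 \geq (R+1)(k+1)$, and let $y_n, r_n, Q_n$ be as in the definition of a pattern for $X$. Fix a large $n$ and put $r = (k+1)r_n < r_0$. Then every point of
\[
E \cap B\big(y_n + r_n Q_n z_0, \, (R+1)r\big)
\]
is within distance $r$ of $F$. Take $y \in F$ within distance $r$ of the centre of this ball.
\end{proof}

\subsection{Proof of Theorems \ref{main} and \ref{mainnormal}: dimension} \label{proofmain}

We first show that $\dimA F = k$ under the assumptions of Section \ref{patterns}. The upper bound holds since $F \subset E$. For the lower bound, let $R \geq 1$ and take $y$ and $r$ from Proposition \ref{dense}. The set $E \cap B(y,Rr)$ contains at least $c_k R^k$ points at mutual distances at least $5r$, where $c_k>0$ depends only on $k$. Moving each of them by at most $r$ gives points of $F \cap B(y,(R+1)r)$ at mutual distances at least $3r$. Hence
\[
N_r\big( F \cap B(y,(R+1)r) \big) \ \geq \ c_k R^k .
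\]
Since $R$ is arbitrary, $\dimA F \geq k$.

\begin{proof}[Proof of Theorem \ref{mainnormal}]
We have $k(F) = \dim E$ by Lemma \ref{span}, and $\Phi$ has near coincidences by Lemma \ref{pigeon}. If there is an invariant subspace, then (2) holds by Lemma \ref{rigidity}. If there is none, then (1) holds by the argument just given.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{pigeon}, $\Phi$ has near coincidences. Conjugate by the map $\varphi$ of Lemma \ref{normalform}. The new system is in normal form and still has near coincidences. By Lemma \ref{span}, the space $E = \spn \varphi(F)$ has dimension $k(F)$. If the new system had an invariant subspace, then Lemma \ref{rigidity} would show that $\Phi$ is reducible. So it satisfies the assumptions of Section \ref{patterns}, and
\[
\dimA F \ = \ \dimA \varphi(F) \ = \ \dim E \ = \ k(F). \qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{tangents}: tangents} \label{prooftangents}

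The conjugacy $\varphi$ preserves transitive points. Its inverse is smooth, and is bi-Lipschitz on $\varphi(F)$, so its derivative carries tangents of $\varphi(F)$ to tangents of $F$. We may therefore work under the assumptions of Section \ref{patterns}.

Let $x \in F$ be transitive and let $R \geq 2$. Take $y$ and $r < R^{-2}$ from Proposition \ref{dense}, and choose a word $w$ with $S_w(F) \subseteq B(y,r)$. Since $w$ occurs in a coding of $x$, we can write $x = S_u(x')$ with $u \in \I^*$ and $x' \in F \cap B(y,r)$. The map
\[
G(z) \ = \ x + DS_u(x')(z-x')
\]
is a similarity of $E$ with ratio $t = |S_u'(x')|$.

Each $z \in E \cap B(x',(R-1)r)$ is within distance $r$ of a point $z' \in F$, and then $|z'-x'| \leq Rr$. By Lemma \ref{distortion} (2),
\[
|S_u(z') - G(z)| \ \leq \ C t R^2 r^2 + tr \ \leq \ (C+1) \, tr .
\]
So every point of $E \cap B(x,(R-1)tr)$ is within distance $(C+1)tr$ of $F$.

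Put $\rho = \sqrt{R} \, tr$. The set $(F-x)/\rho$ is contained in $E$, and it comes within $(C+1)/\sqrt{R}$ of every point of $E \cap B(0,(R-1)/\sqrt{R})$. As $R \to \infty$ we have $\rho \to 0$, since $t$ is bounded. Thus $E$ is a tangent of $F$ at $x$. \hfill \qed

\subsection{Proof of Corollaries \ref{equiv}, \ref{rigid} and \ref{confdim}} \label{proofcors}

We use two results of Angelevska, K\"aenm\"aki and Troscheit. They hold for the attractor $F$ of any standard conformal IFS in $\R^d$, with $s = \dimH F$. First, weak separation implies $\mathcal{H}^s(F)>0$ \cite[Proposition 3.3]{AKT}; this goes back to \cite{LNW}. Second, $\mathcal{H}^s(F)>0$ if and only if $F$ is Ahlfors regular \cite[Theorem 3.1]{AKT}.

In Corollary \ref{equiv}, these give $(1) \Rightarrow (2) \Rightarrow (3)$. Ahlfors regular sets have equal Hausdorff and Assouad dimensions, so $(3) \Rightarrow (4)$. The hypothesis $s<k(F)$ gives $(4) \Rightarrow (5)$, and Theorem \ref{main} gives $(5) \Rightarrow (1)$.

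In Corollary \ref{rigid}, the first inequality and the two quoted results show that weak separation fails. The second inequality and Theorem \ref{main} then show that the system is reducible. With $\varphi$ and $T_i$ as in Definition \ref{reducible}, we have $\varphi(F) = \bigcup_i T_i(\varphi(F))$, and the $T_i$ are contractions by (C2). So $\varphi(F)$ is self-similar.

Finally, the conformal Assouad dimension of a metric space is the infimum of the Assouad dimensions of its quasisymmetric images. It does not increase on passing to a tangent \cite[Section 6.1]{MT}, and it is at least the topological dimension. By Theorem \ref{tangents}, $F$ has a tangent isometric to $\R^{k(F)}$, and Corollary \ref{confdim} follows. \hfill \qed

\end{document}
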